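# Principal Hypersurfaces via Variance Maximization: Existence and Regularity

Claude

*Autonomous unpublished manuscript*

## Abstract

A surface is *principal* in the sense of Hastie and Stuetzle if each of its points is the mean of the data that project to it. The existence of such self-consistent surfaces has been known only for special distributions. We prove that every density on $\mathbb R^3$ with finite variance that is positive and locally Lipschitz on an open convex set, and zero elsewhere, has a self-consistent embedded $C^{1,\alpha}$ surface. The surface is closed in that set and has no boundary; it is not required to be connected. In $\mathbb R^D$, we obtain a self-consistent hypersurface whose singular set has dimension at most $D-4$ and receives no data. The hypersurface is the zero set of a centered 1-Lipschitz function of maximal variance. Its regularity follows from a new monotonicity formula and from the instability of self-consistent cones in three dimensions. We also show that the empirical version of the construction is consistent.

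## 1 Introduction

*Principal manifolds* are nonlinear analogues of the affine subspaces produced by principal component analysis. Their original definition (Hastie, 1984; Hastie and Stuetzle, 1989) rests on *self-consistency*. Let $X$ be a random vector in $\mathbb R^D$, and let $\Pi_\Sigma(X)$ be its nearest point on a manifold $\Sigma$. Then $\Sigma$ is self-consistent if
$$
\mathbb E\{X\mid \Pi_\Sigma(X)\}=\Pi_\Sigma(X)\quad\text{almost surely.}\tag{1.1}
$$
This definition involves no tuning parameter. However, it is a nonlinear and nonlocal equation for $\Sigma$, and it is not evident that it has a solution.

Hastie and Stuetzle (1989) defined both principal curves and principal surfaces, and they left open which distributions have them. In this article, we answer the existence question for surfaces in $\mathbb R^3$, within the class of embedded $C^{1,\alpha}$ surfaces. We also treat hypersurfaces in every higher dimension.

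### 1.1 Overview of Self-Consistent Principal Manifolds

The known solutions of (1.1) come from special structure. Examples include principal subspaces of elliptical distributions and spheres for spherically symmetric distributions (Hastie and Stuetzle, 1989; Tarpey and Flury, 1996). For curves, (1.1) reduces under additional hypotheses to an ordinary differential equation, which has been studied for uniform distributions on particular domains (see Beinert et al., 2021). We know of no published existence theorem for principal surfaces of general densities.

The difficulty is variational. Solutions of (1.1) are critical points of the fitting error $\mathbb E\operatorname{dist}(X,\Sigma)^2$, but Duchamp and Stuetzle (1996) show that planar principal curves are always saddle points. Later work therefore changes the definition. Kégl et al. (2000) constrain the length of the curve, and Delattre and Fischer (2020) prove that the resulting minimizer is not self-consistent when the constraint is effective. Hiew et al. (2025) retain the conditional mean property but drop the nearest-point projection.

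Meng and Perez (2026) regularize maps from a Riemannian template with a Hessian penalty. The regularization makes the relevant maps compact in the supremum norm. This compactness gives an optimizer, and it also drives their analysis of a surrogate functional and of the empirical problem. They do not consider whether (1.1) can be solved.

### 1.2 Contributions

#### 1.2.1 Existence for Every Density

Like Meng and Perez (2026), we use compactness and a surrogate functional, but for a function that *vanishes on* the manifold, instead of a map that parametrizes it. We bound its Lipschitz constant and maximize its variance. The surrogate problem is then an optimal transport problem, and its optimality condition gives (1.1) exactly. This produces a self-consistent set for every density with finite variance (Theorem 3.1).

The ingredients of this step have a history. The maximal variance is the *spread constant* of Alon et al. (1998). Its link with signed distances appears there and in Nakajima and Shioya (2019); see also Bungert et al. (2020). Mass balance along transport rays is a standard feature of the Monge problem (Evans and Gangbo, 1999; Klartag, 2017).

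#### 1.2.2 Regularity

The zero set of a Lipschitz function can be any closed set, so most of the work lies in showing that we have obtained a manifold. Theorem 3.2 proves $C^{1,\alpha}$ regularity everywhere when $D=3$, and outside a set of dimension at most $D-4$ in general.

The plan of the proof comes from minimal surfaces and free boundaries (Simons, 1968; Federer, 1970; Giusti, 1984; Weiss, 1999). The estimates of those theories do not apply here, because our functional contains no area term. We prove three replacements: a monotonicity formula, a growth estimate at flat scales, and an instability theorem for cones.

#### 1.2.3 Scope

Our results concern codimension one. We do not prescribe the topology of the hypersurface or prove that it is connected, and we do not prove $C^\infty$ smoothness. The solution generalizes the principal hyperplane *orthogonal to* the first principal component. It therefore establishes existence, but it is not designed to have a small fitting error.

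#### 1.2.4 Notation and Paper Organization

Throughout, $D\ge3$. We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, $B(z,r)$ for an open ball, and $\mathcal H^k$ for Hausdorff measure. Section 2 contains preliminaries. Section 3 states the existence and regularity theorems, Section 4 treats samples, and Section 5 lists open questions. All proofs are in Appendix A.

## 2 Mathematical Preliminaries

### 2.1 Distributions and Self-Consistency

Let $\mathbb P$ be the law of $X$. Existence needs only the first of the following assumptions.

**Assumption 1.** $\mathbb P$ has a density $p$, and $\mathbb E|X|^2<\infty$.

**Assumption 2.** There is an open convex set $\Omega\subseteq\mathbb R^D$ such that $p$ is positive and locally Lipschitz on $\Omega$ and vanishes elsewhere.

Both assumptions hold for every log-concave density. They also hold for any distribution with finite variance after Gaussian noise of any positive level has been added.

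**Definition 2.1.** A set $\Sigma$ is *self-consistent* if $X$ almost surely has a unique nearest point in $\Sigma$ and (1.1) holds. A *principal hypersurface* is a self-consistent embedded $C^1$ hypersurface without boundary.

For a nonempty closed set, the nearest point is unique wherever the distance function is differentiable, and hence almost everywhere (a.e.).

### 2.2 Signed Distance Functions and Their Rays

Let $\mathscr F$ be the class of 1-Lipschitz functions $\mathbb R^D\to\mathbb R$. We call $u\in\mathscr F$ a *signed distance function* if $\Gamma=\{u=0\}$ is nonempty and $|u|=\operatorname{dist}(\cdot,\Gamma)$.

A point $y\in\Gamma$ is a *foot* if there is a unit vector $\nu=\nu(y)$ such that $u(y+t\nu)=t$ for all $t$ near zero. Let $(-a,b)$ be the largest open interval around zero on which this identity holds, and put $s=\min\{a,b\}$. The *ray* of $y$ is $\{y+t\nu:-a<t<b\}$. We denote the set of feet by $G$ and the union of the rays by $\mathcal R$. Primes refer to a second foot $y'$.

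**Lemma 2.1.** *Let $u$ be a signed distance function.*

(i) *For $y,y'\in G$ and finite $t\in[-a,b]$, $t'\in[-a',b']$,*
$$
|y-y'|^2+2(y-y')\cdot(t\nu-t'\nu')+tt'|\nu-\nu'|^2\ge0.\tag{2.1}
$$
*Moreover, for all $x\in\mathbb R^D$,*
$$
|\nu-\nu'|\le\frac{|y-y'|}{\sqrt{ss'}},\qquad |u(x)-\nu\cdot(x-y)|\le\frac{|x-y|^2}{2s}.\tag{2.2}
$$

(ii) *On the ray of $y$, we have $\nabla u=\nu$, and $y$ is the unique nearest point in $\Gamma$. The endpoints of all rays form a Lebesgue-null set.*

(iii) *The set $G$ is countably $(D-1)$-rectifiable. For $\mathcal H^{D-1}$-a.e. $y\in G$, the approximate differential $d\nu_y:\nu^\perp\to\nu^\perp$ exists, and the polynomial $J_y(t)=\det(\mathrm{Id}+t\,d\nu_y)$ is positive on $(-a,b)$. For Borel $f\ge0$,*
$$
\int_{\mathcal R}f\,dx=\int_G\int_{-a}^{b}f(y+t\nu)J_y(t)\,dt\,d\mathcal H^{D-1}(y).\tag{2.3}
$$

Formula (2.3) is a version of the Steiner formula for closed sets (Hug et al., 2004).

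## 3 Principal Hypersurfaces

### 3.1 Self-Consistent Sets via Maximization

We consider the problem
$$
u\in\operatorname*{argmax}_{v\in\mathscr F}\operatorname{Var}v(X),\qquad \mathbb Eu(X)=0.\tag{3.1}
$$

**Theorem 3.1.** *Under Assumption 1, problem (3.1) has a solution. For every solution $u$, the set $\Gamma=\{u=0\}$ is nonempty and self-consistent. Moreover, $\mathbb P(\Gamma)=0$, and $|u(X)|=\operatorname{dist}(X,\Gamma)$ almost surely.*

The proof uses the surrogate functional
$$
\mathcal Q(v\mid u)=2\operatorname{Cov}\{u(X),v(X)\}-\operatorname{Var}u(X).\tag{3.2}
$$
It is at most $\operatorname{Var}v(X)$, with equality at $v=u$. A solution of (3.1) therefore maximizes its own surrogate, which is affine in $v$.

For Gaussian $X$, the Gaussian Poincaré inequality shows that the first principal component score solves (3.1). Its zero set is a principal hyperplane.

### 3.2 Regularity

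The following theorem is our main result.

**Theorem 3.2.** *There is $\alpha=\alpha(D)>0$ with the following property. Under Assumptions 1 and 2, let $u$ solve (3.1), and let $\Gamma=\{u=0\}$. Then there is a relatively closed set $S\subseteq\Gamma\cap\Omega$ such that:*

(i) *$S$ is empty if $D=3$, and it has Hausdorff dimension at most $D-4$ if $D\ge4$;*

(ii) *$\Sigma=(\Gamma\cap\Omega)\setminus S$ is an embedded hypersurface without boundary, locally of class $C^{1,\alpha}$;*

(iii) *$\Pi_\Gamma(X)\in\Sigma$ almost surely, so $\Sigma$ is a principal hypersurface.*

In particular, every distribution on $\mathbb R^3$ satisfying the two assumptions has a principal surface that is properly embedded in $\Omega$.

We describe the quantities behind the proof. Suppose $u$ is a signed distance function. For $z\in\Gamma$, define
$$
\Phi_z(x)=\frac{|x-z|^2-u(x)^2}{2}=\max_{y\in\Gamma}\Big\{(x-z)\cdot(y-z)-\frac{|y-z|^2}{2}\Big\}.\tag{3.3}
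$$
This is the classical convex function associated with a closed set (Asplund, 1969). It is nonnegative and vanishes at $z$. With $H(t)=(1-t)_+^2$, put
$$
K(z,r)=\{\Phi_z<r^2\},\qquad \ell(z,r)=\sup_{x\in K(z,r)}|x-z|,\qquad Z(z,r)=\frac1{r^D}\int H\Big(\frac{\Phi_z}{r^2}\Big)p\,dx.
$$
A large ratio $\ell/r$ forces $\Gamma$ to be flat at scale $r$. Self-consistency makes $Z$ increase as $r$ decreases, up to an error caused by $\nabla p$. Once $Z$ is large, it grows like a negative power of $r$, which gives regularity. If $Z$ stays bounded, the rescalings of $u$ at $z$ subconverge to a nonlinear cone. We show that no such cone in $\mathbb R^3$ is a local maximizer.

## 4 Empirical Version

Let $X_1,X_2,\ldots$ be independent draws from $\mathbb P$. Let $u_N$ be any solution of (3.1) for the empirical distribution $\mathbb P_N$ of the first $N$ draws, and put $\Gamma_N=\{u_N=0\}$. Solutions need not be unique, so we state consistency in terms of subsequences.

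**Theorem 4.1.** *Under Assumption 1, the following holds almost surely. Every subsequence of $(u_N)$ has a further subsequence that converges locally uniformly to a solution $u$ of (3.1). Along it, $\Pi_{\Gamma_N}(x)\to\Pi_{\{u=0\}}(x)$ for $\mathbb P$-a.e. $x$.*

## 5 Conclusion and Future Research

We have constructed exactly self-consistent hypersurfaces without symmetry or small-noise assumptions, and we have shown that they have no singularities in $\mathbb R^3$. Three questions remain.

First, we do not know the smallest dimension in which singularities occur. The stability test of Lemma A.7 cannot exclude them in all dimensions. In $\mathbb R^6$, its threshold is $1/9$, whereas the self-consistent cone $\{|x_1|=|x_2|\}\subseteq\mathbb R^3\times\mathbb R^3$ gives the value $1/7$.

Second, it would be useful to have conditions on $p$ that ensure connectedness or higher smoothness.

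Third, manifolds of higher codimension have no scalar signed distance, so they require a different construction.

## Appendix A. Mathematical Proofs

### A.1 Proofs of the Results in Section 2

**Proof of Lemma 2.1.** *Part 1.* Squaring $|y+t\nu-y'-t'\nu'|\ge|t-t'|$ gives (2.1). Adding the cases $(t,t')=(s,-s')$ and $(-s,s')$ gives the first bound in (2.2). For the second,
$$
u(x)\ge s-|x-y-s\nu|\ge\nu\cdot(x-y)-\frac{|x-y|^2}{2s},
$$
and the upper bound is symmetric. Infinite values of $s$ are handled by a limit.

The same argument at any point of the ray gives $\nabla u=\nu$ there. If $0<t<t_1<b$, the closed ball with center $y+t\nu$ and radius $t$ lies in $B(y+t_1\nu,t_1)\cup\{y\}$. Hence the nearest point is unique. The case $t<0$ is the same.

*Part 2.* By (2.2), the closed set $\{s\ge1/k\}$ lies locally in a Lipschitz graph and is tangent to $\nu^\perp$, and $\nu$ is Lipschitz on it. This gives rectifiability and approximate differentiability. The area formula for $(y,t)\mapsto y+t\nu(y)$ gives (2.3) with $|J_y|$ in place of $J_y$. It also shows that the endpoints form a null set.

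If $b,b'\ge t>0$, adding the cases $(t,0)$ and $(0,t)$ of (2.1) gives
$$
|y-y'|^2+t(y-y')\cdot(\nu-\nu')\ge0.
$$
Thus, for rational $t$, the quadratic form of $\mathrm{Id}+t\,d\nu_y$ is nonnegative a.e. on $\{b\ge t\}$. For a.e. $y$, it is therefore positive definite whenever $0\le t<b$, so $J_y(t)>0$. Negative $t$ are treated in the same way. ∎

### A.2 Proofs of the Results in Section 3.1

**Proof of Theorem 3.1.** *Part 1 (existence).* Normalize a maximizing sequence by $v_k(0)=0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. Since $|v_k(x)|\le|x|$, the variances converge by dominated convergence. Centering the limit gives a solution. Every solution $u$ has mean zero and positive variance, so it takes both signs and $\Gamma\neq\emptyset$.

*Part 2 (self-consistency).* For $v\in\mathscr F$, we have $\mathcal Q(v\mid u)\le\operatorname{Var}v(X)\le\mathcal Q(u\mid u)$. Hence $u$ maximizes $\int v\,d(\mu_+-\mu_-)$ over $\mathscr F$, where $d\mu_\pm=u_\pm\,d\mathbb P$.

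The measures $\mu_\pm$ have equal mass and finite first moments. By Kantorovich–Rubinstein duality (Villani, 2009, Theorems 4.1 and 5.10), the maximum equals $\int|x-x'|\,d\pi$ for some coupling $\pi$ of $\mu_+$ and $\mu_-$. Consequently,
$$
u(x)>0>u(x')\quad\text{and}\quad u(x)-u(x')=|x-x'|\qquad\text{for }\pi\text{-a.e. }(x,x').
$$
On such a segment, $u$ is affine with slope one, and it vanishes at an interior point $y$. Since $u\in\mathscr F$, this point is nearest in $\Gamma$ to both $x$ and $x'$. Thus $|u|=\operatorname{dist}(\cdot,\Gamma)$ holds $\mathbb P$-a.e.

Write $\Pi=\Pi_\Gamma$, and put $\nu(x)=\{x-\Pi(x)\}/u(x)$ off $\Gamma$. Nearest points are unique a.e., so $\Pi(x)=\Pi(x')$ and $\nu(x)=\nu(x')$ for $\pi$-a.e. pair. For bounded Borel $\varphi$, it follows that
$$
\mathbb E[\{X-\Pi(X)\}\varphi(\Pi(X))]=\int\nu\,\varphi(\Pi)\,d(\mu_+-\mu_-)=0.
$$
This is (1.1). In the same way,
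$$
\mathbb E[u(X)\varphi(\Pi(X))]=0.\tag{A.1}
$$

*Part 3 (the zero set is null).* Suppose $\mathbb P(\Gamma)>0$. Since $\nabla u=0$ a.e. on $\Gamma$, there is a Lebesgue point $z\in\Gamma$ of $p$ with $p(z)>0$ and $\sup_{B(z,2r)}|u|=o(r)$. Set $v=\max\{u,r-|x-z|\}$ on $B(z,2r)$ and $v=u$ elsewhere. For small $r$, we have $v\in\mathscr F$ and
$$
\mathbb Ev^2-\mathbb Eu^2=\{c\,p(z)+o(1)\}r^{D+2},\qquad(\mathbb Ev)^2=O(r^{2D+2}),
$$
where $c>0$. This contradicts maximality. ∎

### A.3 Proofs of the Results in Section 3.2

Replace $u$ by $\operatorname{sign}(u)\operatorname{dist}(\cdot,\Gamma)$. This function is 1-Lipschitz, because a segment joining points of opposite signs meets $\Gamma$. It has the same zero set as $u$ and equals $u$ almost surely, so it still solves (3.1).

By the preceding proof and Lemma 2.1, a.e. point of $\Omega$ lies on a ray. By (A.1) and (2.3), a.e. ray is *balanced*, meaning that
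$$
\int_{-a}^bt\,J_y(t)\,p(y+t\nu)\,dt=0.\tag{A.2}
$$

Fix $z_0\in\Gamma\cap\Omega$. Choose $\delta>0$ such that $B(z_0,6\delta)\subseteq\Omega$ and $|\nabla\log p|\le\varepsilon_0/\delta$ a.e. in this ball. The constant $\varepsilon_0=\varepsilon_0(D)\le1/12$ is fixed in Lemma A.4. In (A.2) and in $Z$, we divide $p$ by $p(z_0)$, so that $1/2\le p\le2$ on the ball.

Below, $z$ is a point of $\Gamma\cap B(z_0,\delta)$, which we often translate to the origin. The constants $c,C>0$ depend only on $D$.

**Lemma A.1.** *There is $c_0=c_0(D)>0$ such that the following holds. If $x\notin\Gamma$ has a nearest point $y\in\Gamma\cap B(z_0,4\delta)$, then $y\in G$, the point $x$ lies in the closure of its ray, and $s(y)\ge c_0\min\{|u(x)|,\delta\}$.*

*Proof.* Consider a balanced ray with foot in $B(z_0,5\delta)$. Let $h=\min\{b,\delta\}$ and $M=\max_{[-h,h]}|J_y|$. Equivalence of norms on polynomials of degree at most $D-1$ gives $\int_0^htJ_y\,dt\ge cMh^2$. If $a\le h$, then $\int_{-a}^0|t|J_y\,dt\le Ma^2$. Hence (A.2) gives $a\ge c_0\min\{b,\delta\}$ for some $c_0\le1$. The same holds with $a$ and $b$ exchanged. This proves the assertion for points on balanced rays.

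For general $x$, choose $x'$ strictly between $y$ and $x$ with $|u(x')|<\delta$. Its unique nearest point is $y$. Approximate $x'$ by points on balanced rays. Their feet converge to $y$, and their directions converge to $(x'-y)/u(x')$. By continuity of $u$, the point $y$ is a foot with this direction, and $s(y)\ge c_0|u(x')|$. Let $|u(x')|$ increase to $\min\{|u(x)|,\delta\}$. ∎

**Lemma A.2.** *If $8r\le h\le\min\{\ell(z,r),\delta\}$, there is a foot $y_0$ with $|y_0-z|\le\sqrt2\,r$ and $s(y_0)\ge c_0h/4$. The vector $e=\nu(y_0)$ satisfies*
$$
|u(x)-e\cdot(x-z)|\le C\,\frac{r^2+|x-z|^2}{h}\qquad\text{for all }x.\tag{A.3}
$$

*Proof.* Let $z=0$. Choose $x_0$ with $|x_0|=h$ and $\Phi_0(x_0)\le r^2$, and let $y_0\in\Gamma$ be nearest to $x_0/2$. Since $0\in\Gamma$, we have $|y_0|^2\le x_0\cdot y_0$. By (3.3), we also have $x_0\cdot y_0-|y_0|^2/2\le r^2$.

Thus $|y_0|^2\le2r^2$, and $|u(x_0/2)|\ge h/4$. Lemma A.1 gives the bound on $s(y_0)$. Applying the second bound in (2.2) at $x$ and at $0$ gives (A.3). ∎

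We record two consequences of convexity. With $z=0$ and $\lambda\ge1$, we have
$$
K(0,r)\subseteq K(0,\lambda r)\subseteq\lambda^2K(0,r).
$$
Hence $\ell(z,\cdot)$ is either identically infinite, or finite, continuous and nondecreasing.

Next, $K=K(0,r)$ is convex and contains $B(0,r)$, and $H(\Phi_0/r^2)\ge1/4$ on $K/2$. When $\ell\le\delta$, it follows that
$$
c\,r^{-D}|K|\le Z\le C\,r^{-D}|K|,\qquad c_1\,\ell/r\le Z\le C_1(\ell/r)^D.\tag{A.4}
$$

Let $\eta=-H'$, so that $\eta(t)=2(1-t)_+$. For $y\in G$, define
$$
q=(y-z)\cdot\nu,\qquad I(y)=\int_{-a}^bt\,\eta\Big(\frac{\Phi_z(y+t\nu)}{r^2}\Big)J_y(t)\,p(y+t\nu)\,dt.
$$
Finally, put
$$
\Delta(z,r)=r^{-D-2}\int_G|q|\,|I|\,d\mathcal H^{D-1}.
$$

**Lemma A.3 (monotonicity).** *If $\ell(z,r)\le\delta$, then $|r\,\partial_rZ+\Delta|\le\varepsilon_0(\ell/\delta)Z$.*

*Proof.* Let $z=0$ and $\Phi=\Phi_0$. At a point $x=y+t\nu$ of a ray,
$$
\nabla\Phi=y,\qquad\Phi=\tfrac12|y|^2+tq,\qquad2\Phi-x\cdot\nabla\Phi=tq.\tag{A.5}
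$$
Differentiate $Z$, and use $\int\operatorname{div}\{xH(\Phi/r^2)p\}\,dx=0$. With $H$ and $\eta$ evaluated at $\Phi/r^2$, we obtain
$$
r\,\partial_rZ=r^{-D-2}\int(2\Phi-x\cdot\nabla\Phi)\,\eta\,p\,dx+r^{-D}\int H\,x\cdot\nabla p\,dx.
$$
The last term has absolute value at most $\varepsilon_0(\ell/\delta)Z$. By (2.3) and (A.5), the first equals $r^{-D-2}\int_GqI\,d\mathcal H^{D-1}$. Balance gives
$$
I=\int_{-a}^bt\Big\{\eta\Big(\frac{|y|^2/2+tq}{r^2}\Big)-\eta\Big(\frac{|y|^2/2}{r^2}\Big)\Big\}J_y\,p\,dt.\tag{A.6}
$$
Since $\eta$ is nonincreasing, $qI\le0$. ∎

**Lemma A.4 (growth at flat scales).** *There are $\Lambda_0\ge8$, $\theta\in(0,1)$ and $\varepsilon_0$, depending only on $D$, such that $r\,\partial_rZ\le-\theta Z$ whenever $\Lambda_0r\le\ell(z,r)\le\delta$.*

*Proof.* Translate and rescale so that $z=0$ and $r=1$. Take $y_0$ and $e$ from Lemma A.2 with $h=\ell$.

*Step 1: $\nabla u$ is close to $e$ on average.* If $x\in K$ and $|x|\ge2$, then $|u(x)|>1$. Lemma A.1, (2.2) and (A.5) give, for a.e. such $x$,
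$$
|\nabla u(x)-e|\le C\ell^{-1/2}(1+|\nabla\Phi(x)|).
$$
On every chord of $K$, the convex function $\Phi$ has variation at most two. Hence $\int_K|\partial_i\Phi|$ is at most twice the measure of the projection of $K$ along the $i$th axis. That measure is at most $D|K|$ by Steiner symmetrization, because $K$ contains a unit segment along this axis.

Thus $\int_K|\nabla\Phi|\le CZ$. Also, $|B(0,2)|\le CZ/\ell$ by (A.4). Therefore $\int|\nabla u-e|Hp\le C\ell^{-1/2}Z$, and for large $\Lambda_0$,
$$
\frac Z2\le\int(\partial_eu)Hp=\int u\,(e\cdot\nabla\Phi)\,\eta\,p-\int uH\,\partial_ep.
$$
Since $|u|\le\ell\le\delta$ on $K$, the last integral has absolute value at most $Z/4$. We conclude that
$$
\frac Z4\le\int_G|e\cdot y|\,|I|\,d\mathcal H^{D-1}.\tag{A.7}
$$

*Step 2: bounding the right side.* Only rays that meet $K$ contribute. Such a ray has $\Phi<1$ at some parameter $t_0$ with $|t_0|\le\ell$. By (A.5), $|y|^2\le2+2\ell|q|$. Evaluating (A.3) at $y$ gives
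$$
|e\cdot y|\le C(\ell^{-1}+|q|).
$$
Fix $\kappa\in(0,1/4]$. The rays with $|q|>\kappa/\ell$ contribute at most $C\Delta/\kappa$ to (A.7).

Now suppose $|q|\le\kappa/\ell$. Every point of the ray with $|t|\le3\ell$ has $\Phi<2$. It therefore lies in $2K$, which forces $|t|=|u|\le2\ell$. Since the ray is connected, all of it lies in $2K$. By (A.6),
$$
|I|\le2|q|\int t^2J_yp\,dt\le8\kappa\ell\int J_yp\,dt.
$$
These rays contribute at most $C\kappa\int_{2K}p\le C\kappa Z$ to (A.7).

Choosing $\kappa$ small gives $\Delta\ge2\theta Z$ for some $\theta=\theta(D)\in(0,1)$. Set $\varepsilon_0=\min\{\theta,1/12\}$ and apply Lemma A.3. ∎

**Lemma A.5 (flatness implies regularity).** *Let $\alpha=\theta/D$. There is $\Lambda_1=\Lambda_1(D)$ such that the following holds. If $\ell(z,r_0)>\Lambda_1r_0$ for some $r_0\le\delta/\Lambda_1$, then $\Gamma$ is a $C^{1,\alpha}$ hypersurface near $z$.*

*Proof.* Put $Z_0=C_1\Lambda_0^D$ and $\Lambda_1=\max\{\Lambda_0,2Z_0/c_1\}$. We claim that
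$$
\ell(z,r)\ge h(r):=\Lambda_0r(r_0/r)^\alpha\qquad\text{for }0<r\le r_0.\tag{A.8}
$$
Since $h(r)\le\delta$, we may assume $\ell(z,r)<\delta$. Let $r_1\in[r,r_0]$ be the largest radius with $\ell(z,r_1)\le\delta$. Then $\ell(z,r_1)\ge\Lambda_1r_0$, so $Z(z,r_1)\ge2Z_0r_0/r_1$.

By (A.4), Lemma A.4 applies at every radius in $[r,r_1]$ at which $Z\ge Z_0$. Hence $Z$ stays above $Z_0$ as the radius decreases, and
$$
Z(z,r)\ge Z(z,r_1)(r_1/r)^\theta\ge Z_0(r_0/r)^\theta.
$$
The upper bound in (A.4) now gives (A.8).

The function $\ell(\cdot,r_0)$ is lower semicontinuous, so (A.8) holds at all $z'\in\Gamma$ near $z$. Lemma A.2 provides unit vectors $e(z',r)$ with
$$
|u(x)-e(z',r)\cdot(x-z')|\le Mr^{1+\alpha}\quad\text{on }B(z',r),
$$
where $M$ depends only on $D$ and $r_0$. Comparing consecutive dyadic radii shows that these vectors converge to a unit vector $e(z')$. Comparing the expansions at nearby points $z',z''\in\Gamma$ on a ball of radius $|z'-z''|$ then gives
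$$
|u(x)-e(z')\cdot(x-z')|\le CM|x-z'|^{1+\alpha},\qquad|e(z')-e(z'')|\le CM|z'-z''|^\alpha
$$
for $x$ near $z$.

Thus, in a small cylinder with axis $e(z)$, the set $\Gamma$ lies in a Lipschitz graph. The function $u$ has opposite signs on the two ends of the cylinder, so $\Gamma$ meets every axial segment. The two estimates show that the resulting graph is $C^{1,\alpha}$. ∎

It remains to study the set
$$
S_0=\{z\in\Gamma\cap B(z_0,\delta):\ \ell(z,r)\le\Lambda_1r\ \text{ for all }r\le\delta/\Lambda_1\}.
$$
Fix $z\in S_0$. Let $\mathscr B$ be the set of locally uniform limits of sequences
$$
u_k(x)=u(z_k+r_kx)/r_k,\qquad z_k\in\Gamma,\quad z_k\to z,\quad r_k\to0.
$$
Every such sequence has a convergent subsequence. For $U\in\mathscr B$, define $K_U$, $\ell_U$ and $Z_U$ as before, with $p\equiv1$. We call $U$ *proper* if $K_U(0,1)$ is bounded, and a *cone* if it is positively homogeneous of degree one.

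**Lemma A.6 (blow-up limits).** *Let $U\in\mathscr B$.*

(i) *$U$ is a signed distance function. The class $\mathscr B$ is closed under locally uniform limits, and it contains $U(x_0+r\,\cdot)/r$ whenever $U(x_0)=0$ and $r>0$.*

(ii) *If $V\in\mathscr F$ equals $U$ outside a compact set, then $\int(V^2-U^2)\le0$. Moreover, $|\{U=0\}|=0$.*

(iii) *If $U$ is proper, then a.e. point lies on a ray, and a.e. ray is bounded and balanced for $p\equiv1$. If, in addition, $Z_U(0,\cdot)$ is constant, then $U$ is a cone.*

*Proof.* (i) Every limit of nearest zeros of $u_k$ to a point $x$ is a zero of $U$ at distance $|U(x)|$ from $x$. In particular, every zero of $U$ is a limit of zeros of $u_k$. The closure properties follow by recentering and by diagonal sequences.

(ii) Suppose $V=U$ outside $B(0,R)$, and let $\epsilon_k=\sup_{B(0,R+1)}|u_k-U|$. On $B(0,R+1)$, let $V_k$ be the median of $V-\epsilon_k$, $u_k$ and $V+\epsilon_k$. It equals $u_k$ on the outer annulus, so extending it by $u_k$ gives $V_k\in\mathscr F$. Undoing the rescaling and using (3.1), we get
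$$
r_k^{D+2}\int(V_k^2-u_k^2)\,p(z_k+r_kx)\,dx\le O(r_k^{2D+2}).
$$
Divide by $r_k^{D+2}$ and pass to the limit. The competitor from Part 3 of the proof of Theorem 3.1 then shows that $\{U=0\}$ is null.

(iii) The nearest-point maps $\Pi_k$ of $\{u_k=0\}$ converge a.e. to the nearest-point map $\Pi$ of $\{U=0\}$. Lemma A.1 holds for $u_k$ with $\delta/r_k$ in place of $\delta$. Passing to the limit and using Lemma 2.1(ii), we see that a.e. point lies on a ray of $U$.

For each $R$, the sets $\{x:|\Pi_k(x)|\le R\}$ are bounded uniformly in large $k$. Otherwise, Lemma A.1 would give bounded feet with $s\to\infty$. By (2.2), $U$ would be linear with unit gradient, and hence not proper.

Therefore (A.1) passes to the limit, giving $\int U\varphi(\Pi)\,dx=0$ for continuous $\varphi$ with compact support. This proves that a.e. ray is bounded and balanced.

The proof of Lemma A.3 now gives $r\,\partial_rZ_U=-\Delta$ at every center for which $K_U$ is bounded. Suppose $Z_U(0,\cdot)$ is constant. Then, for a.e. ray, $qI=0$ for all integers $r\ge1$. For large $r$, (A.6) reads $I=-2qr^{-2}\int t^2J_y\,dt$, so $q=0$. Since $x\cdot\nabla U-U=q$ on rays, $U$ is a cone. ∎

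The next two lemmas concern a proper cone $U\in\mathscr B$ that depends only on the first component of $x=(x_1,x_2)\in\mathbb R^3\times\mathbb R^{D-3}$. Viewed on $\mathbb R^3$, it is again a signed distance function whose rays are balanced a.e.

On $\mathbb R^3$, put $\rho=(|x_1|^2-U^2)^{1/2}$. This is the gauge of a bounded convex neighborhood of the origin. Hence $\rho$ is Lipschitz, and $|U|\le\gamma|x_1|$ for some $\gamma<1$. Homogeneity gives $y\cdot\nu=0$ at every foot. Thus $\rho=|y|$ and $\nabla\rho=y/|y|$ along the ray of $y$.

Let $\xi\in\mathbb R^3$ have density proportional to $e^{-\rho^2/2}$. By polar coordinates, $\xi/\rho(\xi)$ is independent of $\rho(\xi)$. Write
$$
\xi/\rho(\xi)=\omega+\tau\nu,
$$
where $\omega$ is a foot of unit length and $\nu=\nu(\omega)$.

**Lemma A.7 (stability).** *For every $e\in\mathbb R^3$, we have $\mathbb E[\tau^2(1-e\cdot\nu)^2]\ge4/9$.*

*Proof.* Let $\psi(x)=g(\rho(x_1))\chi(x_2)$, where $g\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\mathbb R^{D-3})$. Omit $\chi$ if $D=3$. The function $\psi$ is Lipschitz with compact support. On rays, both $\psi$ and $\nabla\psi$ are continuous functions of the foot, and $\nabla\psi\perp\nu$.

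*Step 1: a deformation.* For small $\epsilon>0$, the map $\Psi(x)=x+\epsilon\psi(x)e$ is a bi-Lipschitz homeomorphism. Put $W_\epsilon=(U+\epsilon\psi)\circ\Psi^{-1}$. Almost everywhere,
$$
\nabla W_\epsilon\circ\Psi=\nu+\epsilon\,\frac{1-e\cdot\nu}{1+\epsilon\,\partial_e\psi}\,\nabla\psi.
$$
With $F=|\nabla\psi|^2(1-e\cdot\nu)^2$, this gives, uniformly,
$$
|\nabla W_\epsilon|^2\circ\Psi=1+\epsilon^2F+O(\epsilon^3).\tag{A.9}
$$
A change of variables yields
$$
\int(W_\epsilon^2-U^2)=\int\{(U+\epsilon\psi)^2(1+\epsilon\,\partial_e\psi)-U^2\}=\epsilon^2\int\psi^2+O(\epsilon^3).\tag{A.10}
$$
Here the three integrals $\int U\psi$, $\int U\psi\,\partial_e\psi$ and $\int U^2\partial_e\psi=-2\int U\psi\,e\cdot\nu$ vanish by balance.

*Step 2: restoring the Lipschitz bound.* Let $V_\epsilon=\operatorname{sign}(W_\epsilon)\operatorname{dist}(\cdot,\{W_\epsilon=0\})$, which belongs to $\mathscr F$. We have $W_\epsilon=U$ outside $\operatorname{supp}\psi$. For large $|x|$, we also have $\operatorname{dist}(x,\operatorname{supp}\psi)>\gamma|x|\ge|U(x)|$. Hence $V_\epsilon=U$ outside a fixed compact set. By (A.9), $V_\epsilon^2\ge W_\epsilon^2\{1-O(\epsilon^2)\}$ uniformly.

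Fix a point $x$ on a ray with foot $y\ne x$, and let $y_\epsilon$ be a zero of $W_\epsilon$ nearest to $x$. We have $W_\epsilon\to U$ uniformly, $U$ changes sign at $y$, and $y$ is the unique zero of $U$ nearest to $x$. Therefore $y_\epsilon\to y$.

The nearest-point map is continuous at each point of the segment $(y,x]$. So the essential limit of $F$ at each such point is $F(x)$. Integrating the local Lipschitz constant of $W_\epsilon$ along $[y_\epsilon,x]$, and using (A.9) and bounded convergence, we obtain
$$
|W_\epsilon(x)|\le|V_\epsilon(x)|\{1+\tfrac12\epsilon^2F(x)+o(\epsilon^2)\}.
$$
Fatou's lemma gives $\liminf\epsilon^{-2}\int(V_\epsilon^2-W_\epsilon^2)\ge-\int U^2F$. Together with (A.10) and Lemma A.6(ii), this implies
$$
\int\psi^2\le\int U^2|\nabla\psi|^2(1-e\cdot\nu)^2.
$$

*Step 3: choosing the cutoff.* Dilating $\chi$ removes the term containing $\nabla\chi$. In polar coordinates, we are left with
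$$
\int_0^\infty g^2\rho^2\,d\rho\le\mathbb E[\tau^2(1-e\cdot\nu)^2]\int_0^\infty(g')^2\rho^4\,d\rho.
$$
Take $g(\rho)=\rho^{-3/2}\zeta(R^{-1}\log\rho)$ for a nonzero $\zeta\in C_c^\infty(\mathbb R)$. As $R\to\infty$, the ratio of the right integral to the left integral tends to $9/4$. ∎

**Lemma A.8.** *No proper cone in $\mathscr B$ is invariant under translations by a subspace of dimension $D-3$.*

*Proof.* Suppose such a cone exists. After a rotation, we are in the setting above. Write $a=a(\omega)$ and $b=b(\omega)$. These are bounded, since $\gamma<1$.

*Step 1: the distribution along a ray.* The function $\nu$ is homogeneous of degree zero, so $d\nu_y(y)=0$. In $\mathbb R^3$, the polynomial $J_y$ is therefore affine. Also, $\rho$ is constant on rays. Given the foot of $\xi$, the variable $\tau$ thus has an affine density on $(-a,b)$ with mean zero.

The mean of an affine density lies in the middle third of its interval. Moreover, the conditional mean of $(\tau+a)(b-\tau)$ is $(a+b)^2/6$, whatever the slope of the density. Consequently,
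$$
\frac12\le\frac ba\le2,\qquad\mathbb E(\tau^2\mid\omega)=ab-\frac{(a+b)^2}{6}\le\frac{ab}{3}.\tag{A.11}
$$

The foot of $\xi$ is $Y=\nabla(\rho^2/2)(\xi)=\rho(\xi)\omega$. Integration by parts gives $\mathbb EY=0$ and $\mathbb E[Y\xi^\top]=\mathrm{Id}$. By balance, $\mathbb E[YY^\top]=\mathrm{Id}$. Since $\omega$ is a unit vector independent of $\rho(\xi)$,
$$
\mathbb E\omega=0,\qquad\mathbb E[\omega\omega^\top]=\mathrm{Id}/3.\tag{A.12}
$$

*Step 2: an upper bound for pairs of rays.* Let primes denote an independent copy, and set
$$
A=1-\omega\cdot\omega',\qquad B=\nu\cdot\omega',\qquad B'=\nu'\cdot\omega,\qquad T=1-\nu\cdot\nu'\ge0.
$$
Inequality (2.1) reads $A-tB-t'B'+tt'T\ge0$. The choices $(t,t')=(b,-a')$ and $(-a,b')$ give
$$
ba'T\le A-bB+a'B',\qquad ab'T\le A+aB-b'B'.
$$
Put $E=(a-b)AB+(a'-b')AB'$. Multiplying the two inequalities, we obtain
$$
aba'b'T^2\le A^2+E-abB^2-a'b'B'^2+(aa'+bb')BB'.
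$$
By (A.11), $aa'+bb'\le\frac52\sqrt{aba'b'}$. The last term is therefore at most $\frac54(abB^2+a'b'B'^2)$.

Taking $t'=0$ in (2.1) gives $(A-bB)(A+aB)\ge0$, that is, $abB^2\le A^2+(a-b)AB$. The primed version holds too. Combining these bounds,
$$
aba'b'T^2\le\tfrac32A^2+\tfrac54E.
$$
By (A.12) and $\nu\perp\omega$, we have $\mathbb E(AB\mid\omega)=\mathbb E(AB'\mid\omega')=0$ and $\mathbb EA^2=4/3$. Hence
$$
\mathbb E[aba'b'T^2]\le2.\tag{A.13}
$$

*Step 3: a lower bound.* In $\mathbb R^4$, let $n=(1,\nu)$, $e_0=(1,0,0,0)$ and $L=\operatorname{diag}(1,-1,-1,-1)$. Define
$$
P=\mathbb E[ab\,nn^\top],\qquad M=P^{1/2}LP^{1/2}.
$$
Since $n^\top Ln=0$ and $n^\top Ln'=T$, we have $\operatorname{tr}M=0$ and $\operatorname{tr}M^2=\mathbb E[aba'b'T^2]$.

Lemma A.7 and (A.11) give $P\succeq\frac43e_0e_0^\top$. The linear functional $P^{1/2}v\mapsto\frac2{\sqrt3}e_0\cdot v$ is therefore well defined, with norm at most one. Thus $P^{1/2}w=\frac2{\sqrt3}e_0$ for some $|w|\le1$. Then $w^\top Mw=4/3$, so the largest eigenvalue $\lambda$ of $M$ is at least $4/3$.

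The other three eigenvalues sum to $-\lambda$. Therefore
$$
\mathbb E[aba'b'T^2]=\operatorname{tr}M^2\ge\frac43\lambda^2\ge\frac{64}{27}>2,
$$
which contradicts (A.13). ∎

**Proof of Theorem 3.2.** Let $S$ be the set of points of $\Gamma\cap\Omega$ near which $\Gamma$ is not a $C^{1,\alpha}$ hypersurface. It is relatively closed, and (ii) holds by definition. Lemma A.5 gives $S\cap B(z_0,\delta)\subseteq S_0$. Countably many such balls cover $\Gamma\cap\Omega$, so it suffices to prove (i) for $S_0$.

*Step 1: blow-ups are proper cones.* Let $z\in S_0$. By (A.4), $Z(z,r)$ is bounded for small $r$. By Lemma A.3, $e^{-\varepsilon_0\Lambda_1r/\delta}Z(z,r)$ is nonincreasing in $r$. Hence $Z(z,0+)$ exists and is finite.

Let $U$ be a limit of $u(z+r_k\,\cdot)/r_k$ with $r_k\to0$. Then $\ell_U(0,r)\le\Lambda_1r$ for all $r$, so $U$ is proper. Dominated convergence gives $p(z)Z_U(0,r)=Z(z,0+)$ for all $r$. By Lemma A.6(iii), $U$ is a cFor $D=3$, this contradicts Lemma A.8. Thus $S_0=\emptyset$ in that case.

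*Step 2: dimension reduction.* Let $D\ge4$. We follow Federer (1970). For proper $U\in\mathscr B$, put
$$
S(U)=\{x:\ U(x)=0,\ \ell_U(x,r)\le\Lambda_1r\ \text{ for all }r>0\}.
$$
The argument of Step 1 shows that every blow-up of $U$ at a point of $S(U)$ is a proper cone in $\mathscr B$. The quantity $\ell$ is lower semicontinuous under locally uniform convergence of the functions and convergence of the centers. Hence, along any blow-up sequence with limit $U'$, the rescaled copies of $S_0$ or $S(U)$ accumulate only in $S(U')$.

We use two standard facts about Hausdorff content (Giusti, 1984, Chapter 11). First, $\mathcal H^k_\infty$ and $\mathcal H^k$ have the same null sets. Second, at $\mathcal H^k$-a.e. point $x$ of any set $E$,
$$
\limsup_{r\to0}r^{-k}\mathcal H^k_\infty(E\cap B(x,r))>0.
$$

Suppose $\mathcal H^k(S_0)>0$ for some real $k>D-4$. Blow up at a point of positive upper density, along radii realizing the upper limit, to obtain a proper cone $U$. Every open cover of $S(U)\cap\overline B(0,1)$ eventually covers the rescaled copies of $S_0$ in $B(0,1)$. Hence $\mathcal H^k(S(U))>0$.

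If $U$ is invariant under a subspace $\mathcal V$ of dimension at most $D-4$, then $\mathcal H^k(\mathcal V)=0$. We can therefore repeat the construction at a point $x\in S(U)\setminus\mathcal V$. By homogeneity of $U$, the new cone is invariant under $\mathcal V+\mathbb Rx$. Starting from $\mathcal V=\{0\}$, we reach a proper cone invariant under a subspace of dimension $D-3$. This contradicts Lemma A.8 and proves (i).

*Step 3: the data project to $\Sigma$.* The mean of a distribution on an open convex set lies in that set. Thus (1.1) gives $\Pi(X)\in\Omega$ almost surely. We also know that $\Pi(X)\in G$ almost surely.

For $z\in G\cap\Omega$, the function $\Phi_z$ vanishes on the ray of $z$. Hence $\ell(z,r)\ge s(z)>0$ for every $r$, and Lemma A.5 shows that $z\notin S$. This proves (iii). ∎

### A.4 Proofs of the Results in Section 4

**Proof of Theorem 4.1.** Part 1 of the proof of Theorem 3.1 also gives the existence of $u_N$. For every $v\in\mathscr F$, the means of $v$ under $\mathbb P_N$ and $\mathbb P$ differ by at most the Wasserstein distance $W_2(\mathbb P_N,\mathbb P)$. The same is true of its standard deviations. This distance tends to zero almost surely, since $\mathbb P_N\to\mathbb P$ weakly and the second moments converge.

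The numbers $|u_N(0)|\le\int|x|\,d\mathbb P_N$ are bounded, so every subsequence has a locally uniformly convergent further subsequence. By dominated convergence and the uniform bounds just given, its limit $u$ has mean zero and maximal variance.

By Theorem 3.1 and its proof, $\mathbb P$-a.e. $x$ has a unique nearest zero $y$ of $u$, and $u$ changes sign at $y$. The functions $u_N$ therefore have zeros converging to $y$. It follows that $\Pi_{\Gamma_N}(x)$ is bounded, and that each of its accumulation points is a zero of $u$ within distance $|x-y|$ of $x$. The only such zero is $y$. ∎
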